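# Resonant Saturation and Population Inversion in Nonequilibrium Steady States of the Driven Falicov-Kimball Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A correlated lattice that is driven periodically and coupled to a bath settles into a nonequilibrium steady state (NESS). For the Falicov-Kimball model, numerical Floquet dynamical mean-field theory has shown resonances that resemble Bessel functions, and a double occupancy $D$ above the infinite-temperature value $1/4$. We solve this NESS analytically at large driving frequency $\Omega$, with error estimates that are uniform in the dimension. We obtain $D$ and the absorbed power at every multiphoton resonance, for driven kinetic energy, driven interaction, or both. In infinite dimensions we establish three further results. At weak damping, a shaking resonance saturates at $D=1/4$ whenever its Bessel amplitude is nonzero. For a driven interaction of amplitude $\delta U$, $D$ exceeds $1/4$ at every node of $\mathcal J_0(\delta U/2\Omega)$, for every fixed repulsion, damping rate and temperature, by an explicit amount of order $1/\Omega$. Just below the two-photon resonance there is a second inversion, which stays finite as $\Omega\to\infty$.

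## I. Introduction

Lattice shaking and modulated Feshbach resonances are used to engineer correlated tunneling in ultracold gases [1,2]. Near a resonance $U=m\Omega$ between interaction and driving frequency, an effective Hamiltonian follows from a Schrieffer-Wolff transformation [3]. For an open system this Hamiltonian does not determine the state, because the bath also couples to the Floquet sidebands.

Qin and Hofstetter [4] studied this problem for the Falicov-Kimball model with a fermionic bath, using Floquet dynamical mean-field theory (DMFT) [5,6]. They made three numerical observations.

1. For shaking with amplitude $E$, the resonant double occupancy and absorbed power resemble $|\mathcal J_m(E/\Omega)|$.
2. For a driven interaction at high frequency, $D$ is close to $\frac14-\frac14\mathcal J_0^2(\delta U/2\Omega)$.
3. Near the nodes of this Bessel function, $D>1/4$ when $\delta U\gg U$.

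Their explanations were qualitative, and they left simultaneous driving of both terms open.

Related work has treated the Hubbard model. Atanasova, Lichtenstein and Cohen [7] found similar resonances and modeled them by golden-rule rate equations, which agree with their numerics only qualitatively. Inverted populations are known in isolated driven systems [8]. Peronaci, Parcollet and Schiró [9] obtained $D>1/4$ near the one-photon resonance with a bosonic bath, but not with a fermionic one. For free fermions, the NESS has been expressed through sideband weights [10], most generally by Ren *et al.* [11], who take the Floquet Hamiltonian and the micromotion as given.

Here we derive the laws behind all three observations, without expanding in the hopping or the damping. The first has to be replaced, the second acquires a prefactor and a correction, and the third holds at every node. We also predict a larger inversion near $U=2\Omega$.

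Section II introduces the model and Sec. III the observables. Section IV states and discusses the results, and Sec. V concludes. The longer derivations are in the Appendix.

## II. Floquet formalism

We use the model of Ref. [4] on the hypercubic lattice of dimension $1\le d\le\infty$, with hopping $J=1/(2\sqrt d)$. The localized atoms are described by $S_i=2f_i^\dagger f_i-1$. These variables are conserved and, in the homogeneous half-filled state, are independent with equally likely values $\pm1$.

With the particle-hole symmetric chemical potential and $\theta=\Omega t$, the mobile atoms have the one-particle Hamiltonian

$$
h(t)=K(\theta)+\tfrac12(U+\delta U\cos\theta)S,\qquad
K(\theta)=\epsilon\cos(y\sin\theta)+\bar\epsilon\sin(y\sin\theta). \tag{1}
$$

Here $S=\mathrm{diag}(S_i)$. On nearest-neighbor bonds $\epsilon_{ij}=-J$ and $\bar\epsilon_{ij}=-iJe_{ij}$, where $e_{ij}=(1,\dots,1)\cdot(\mathbf R_i-\mathbf R_j)$. The dimensionless amplitudes are

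$$x=\delta U/2\Omega,\qquad y=E/\Omega .$$

Each site is coupled to a flat-band fermionic bath, with retarded self-energy $-i\Gamma$ and distribution $F(\omega)=\tanh(\omega/2T)$.

Let $\tau$ be the trace per site averaged over $S$, and let $\|X\|_p=\tau(|X|^p)^{1/p}$. Over the Brillouin zone, $\epsilon$ and $\bar\epsilon$ are sums of $d$ independent terms. Their moments are therefore bounded uniformly in $d$, with $\tau(\epsilon^2)=\frac12$ and $\tau(\epsilon^4)\le\frac34$. We write $\Pi_\pm=(1\pm S)/2$ and split the hopping into parts that connect sites of the same and of opposite $S_i$:

$$
\epsilon_s=\tfrac12(\epsilon+S\epsilon S),\qquad \epsilon_o=\tfrac12(\epsilon-S\epsilon S),\qquad \tau(\epsilon_s^2)=\tau(\epsilon_o^2)=\tfrac14 .
$$

For $d=\infty$ the model is solved by DMFT [5,6], which here coincides with the coherent potential approximation. We use its formulation in free probability [12]. The variables $\epsilon,\bar\epsilon$ are independent commuting Gaussians, and $S$ is *free* from them. This means that alternating products of centered functions of $S$ and of $(\epsilon,\bar\epsilon)$ have zero trace.

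To recall the connection, write the lattice and impurity Green's functions of DMFT as $\hat G_j=(1+e_j)\hat G_{loc}$, with centered $e_1(\epsilon,\bar\epsilon)$ and $e_2(S)$. Self-consistency says that the Green's function of $h$ obeys $\hat G^{-1}=\hat G_1^{-1}+\hat G_2^{-1}-\hat G_{loc}^{-1}$. Hence

$$
\hat G=(1+e_1)(1-e_2e_1)^{-1}(1+e_2)\,\hat G_{loc}. \tag{2}
$$

This expands into all alternating words in $e_1,e_2$, so freeness returns the DMFT averages $\tau(\hat G)=\hat G_{loc}$ and $\tau(S\hat G)=\tau(S\hat G_2)$. All statements for $d=\infty$ refer to this solution.

## III. Physical quantities

Let $\mathcal U$ be the propagator of $h$. By the Keldysh equation, the one-particle density matrix of the NESS is $[1-M(t)]/2$, where

$$
M(t)=\frac\Gamma\pi\int d\omega\,F(\omega)\,GG^\dagger,\qquad
G(t,\omega)=-i\int_0^\infty ds\,e^{(i\omega-\Gamma)s}\,\mathcal U(t,t-s). \tag{3}
$$

Plancherel's theorem gives $\frac\Gamma\pi\int GG^\dagger d\omega=1$.

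The substitution $h\to-h^*$ sends $M$ to $-M^*$. It is undone by inversion, a sublattice sign and $S\to-S$, so $\tau(M)=0$. Writing $\langle\cdot\rangle$ for the period average, the double occupancy and absorbed power per site are

$$
D=\tfrac14-\tfrac14\langle\tau(SM)\rangle,\qquad W=-\tfrac12\langle\tau(\dot hM)\rangle . \tag{4}
$$

We set $U=m\Omega+2u$ with an integer $m\ge0$. The case $m=0$ is the nonresonant one. The rotating frame and the effective Hamiltonian [3] are

$$
V=e^{-iS\alpha(\theta)},\qquad \alpha=\tfrac m2\theta+x\sin\theta,\qquad H=\langle V^\dagger KV\rangle+uS. \tag{5}
$$

On a bond,
$$H_{ij}=-J\,\mathcal J_{m(S_j-S_i)/2}\big(ye_{ij}+x(S_i-S_j)\big).$$

With the resolvent $R(\omega)=(\omega+i\Gamma-H)^{-1}$, define

$$
\varphi(H)=\frac\Gamma\pi\int F\,RR^\dagger d\omega,\qquad
\mathcal EX=\frac\Gamma\pi\int RXR^\dagger d\omega=2\Gamma\int_0^\infty e^{-2\Gamma s}e^{-iHs}Xe^{iHs}ds .
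$$

Our results involve three static quantities:

$$
r_{\rm eq}=\tau[S\varphi(H)],\qquad r=\tau(S\,\mathcal ES),\qquad \chi=\tau(S\,\mathcal E\epsilon_o). \tag{6}
$$

The equilibrium double occupancy of $H$ with the same bath is $(1-r_{\rm eq})/4$. The number $r$ measures how much of $S$ survives during a bath lifetime.

The map $L=[H,\cdot\,]$ is self-adjoint for the inner product $(X,Y)=\tau(X^\dagger Y)$. Since $L\varphi(H)=0$ and $|\varphi|\le1$, the Cauchy-Schwarz inequality gives

$$
r=\Big(S,\frac{4\Gamma^2}{4\Gamma^2+L^2}S\Big),\qquad r_{\rm eq}^2\le r\le1 . \tag{7}
$$

## IV. Results and discussions

Throughout, $\Omega\to\infty$ at fixed $m,u,x,y$, $\Gamma>0$ and $T\ge0$. Error constants may depend on these parameters but not on $d$. We write $D_\infty$ for the limit of $D$.

### A. Double modulation

**Result 1.** *In every dimension,*

$$
1-4D=a_m\,r+c_m\,r_{\rm eq}+O(\Omega^{-1}), \tag{8}
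$$

$$
W=\Gamma\Omega\Big[\sum_l\big|l+\tfrac m2\big|\,\mathcal J_l^2(x)-\tfrac m2(1-4D)\Big]+O(\ln\Omega). \tag{9}
$$

*Here $a_m=\sum_{-m/2<l\le m/2}\mathcal J_l^2(x)$, while $c_m=\mathcal J_{m/2}^2(x)$ for even $m$ and $c_m=0$ for odd $m$.*

The derivation is in Appendix A. The first term of Eq. (8) comes from sidebands far from the Fermi level, through which the bath removes doublons. The second comes from a sideband at the Fermi level, through which the bath equilibrates $H$. Such a sideband exists only for even $m$.

Minimizing $a_mr-c_m\sqrt r$ and using Eq. (7) gives a ceiling for all amplitudes and detunings:

$$
D_\infty\le\frac14\quad(m\text{ odd}),\qquad D_\infty\le\frac14+\frac{c_m^2}{16a_m}\quad(m\ge2\text{ even}). \tag{10}
$$

At a resonance, an inversion of order one therefore requires both an even $m$ and a driven interaction.

### B. AC-driven kinetic energy

#### 1. Double occupancy and absorbed power

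Let $x=0$ and $m\ge1$, so that $a_m=1$ and $c_m=0$. Up to a rotation generated by $S$,

$$H=\mathcal J_0(y)\epsilon_s+\mathcal J_m(y)\epsilon'_o+uS,$$

where $\epsilon'=\epsilon$ for even $m$ and $\epsilon'=\bar\epsilon$ for odd $m$. Thus $\|LS\|_2^2=\mathcal J_m^2(y)$. Result 1 and Jensen's inequality in Eq. (7) give

$$
W=2\Gamma UD+O(\ln\Omega),\qquad
D_\infty=\frac{1-r}4\le\frac14\,\frac{\mathcal J_m^2(y)}{\mathcal J_m^2(y)+4\Gamma^2}. \tag{11}
$$

The similarity between $W$ and $D$ noticed in Ref. [4] is thus a proportionality. Each doublon-hole pair costs an energy $U$ and is removed at the rate $2\Gamma$. The bound shows that $D_\infty$ vanishes at least quadratically at the zeros of $\mathcal J_m$, so it cannot be proportional to $|\mathcal J_m|$.

#### 2. Resonance beyond Fermi's golden rule

For $d=\infty$ and $u=0$, the peak height reduces to Gaussian integrals. Put
$$X_{1,2}=\tfrac12[\mathcal J_0(y)\epsilon\pm\mathcal J_m(y)\epsilon'].$$
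Let $\omega_1,\omega_2$, with $\mathrm{Im}\,\omega_j\ge\Gamma$, be the subordination functions [13], which solve

$$
g=\tau\frac1{\omega_1-X_1}=\tau\frac1{\omega_2-X_2},\qquad \omega_1+\omega_2=\omega+i\Gamma+\frac1g . \tag{12}
$$

Define $\zeta$ by $1+\zeta=|g|^{-2}\,\tau[(\omega_1-X_1)^{-1}(\omega_2^*-X_2)^{-1}]$.

**Result 2.** *For $d=\infty$, $x=0$ and $U=m\Omega$ with $m\ge1$,*

$$
D_\infty=\frac14-\frac\Gamma{4\pi}\int d\omega\,\frac{|g|^2|1+\zeta|^2}{1-|\zeta|^2}. \tag{13}
$$

*Whenever $\mathcal J_m(y)\neq0$, one has $D_\infty\to1/4$ as $\Gamma\to0$.*

The proof is in Appendix B. At weak damping, $D_\infty(y)$ is a plateau with notches at the zeros of $\mathcal J_m$. On the plateau $W\simeq\Gamma U/2$. The absorption is then set by the bath and does not depend on the golden-rule matrix element.

### C. Driven interaction

Let $y=0$. Then

$$
H=\epsilon_s+\lambda\epsilon_o+uS,\qquad \lambda=(-1)^m\mathcal J_m(2x). \tag{14}
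$$

#### 1. Modulation of the double occupancy

**Result 3.** *At fixed $U$, that is for $m=0$, and in every dimension,*

$$
D=\frac14-\frac{r_{\rm eq}}4\,\mathcal J_0^2(x)+\frac{C(x)\,\chi}\Omega+O\Big(\frac{\ln\Omega}{\Omega^2}\Big), \tag{15}
$$

$$
C(x)=x\sum_{n\ge1}\frac{\mathcal J_n(2x)}{n^2}\big[\mathcal J_1(x)\mathcal J_n(x)+\mathcal J_0(x)\mathcal J_n'(x)\big]. \tag{16}
$$

This is derived in Appendix A. The curve proposed in Ref. [4] is the leading order with $r_{\rm eq}=1$, which corresponds to a deep Mott insulator. At a node of $\mathcal J_0(x)$, the sign of $D-1/4$ is decided by $C\chi$.

#### 2. Inversion at the nodes

**Result 4.** *Let $x$ be any positive zero of $\mathcal J_0$, and let $U>0$, $\Gamma>0$ and $T\ge0$. For $d=\infty$,*

$$
\lim_{\Omega\to\infty}\Omega\,\big(D-\tfrac14\big)=C(x)\chi>0 . \tag{17}
$$

*The same holds in every finite dimension if $U|\mathcal J_0(2x)|\ge4$.*

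Appendix C shows that $C(x)<0$ and $\lambda=\mathcal J_0(2x)<0$ at every node. Appendices D and E show that $\lambda\chi>0$ for $d=\infty$, and Appendix F does so for finite $d$. Together with Eq. (15), these facts prove the result. The coefficient $C\chi$ does not depend on the bath temperature.

Reference [4] attributed the inversion to photon-assisted tunneling across a gap of width $2\Omega$. At high frequency the mechanism is different. At a node, the atoms couple to the bath only through sidebands, and those above and below the Fermi level cancel at leading order. Micromotion unbalances their weights by a term proportional to $\epsilon_o/\Omega$ [Eq. (25)]. Because $C$ and $\lambda$ have the same sign, the bath preferentially fills states of *high* effective kinetic energy $\lambda\epsilon_o$. Evolution under $H$ converts part of this energy into double occupancy.

#### 3. Inversion below the two-photon resonance

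Let $\rho_\pm(\omega)=-\mathrm{Im}\,\tau(\Pi_\pm R)$, and let $\rho_\pm^0$ be their limits as $\Gamma\to0$. Thus $\rho^0_\pm/\pi$ are the densities of states of $H$ on sites with and without a localized atom.

**Result 5.** *Let $d=\infty$, let $x$ be any positive zero of $\mathcal J_0$, and let $U=2\Omega+2u$ with any fixed $u<0$. Then*

$$
\lim_{\Gamma,T\to0}D_\infty=\frac14+\frac{\mathcal J_1^2(x)}{2\pi}\int d\omega\,\frac{|\rho_+^0-\rho_-^0|\,\min(\rho_+^0,\rho_-^0)}{\rho_+^0+\rho_-^0}\;>\;\frac14 . \tag{18}
$$

The proof is in Appendix G. For a sufficiently cold and weakly coupled bath, this inversion does not decay with $\Omega$.

At a node, $a_2=c_2=\mathcal J_1^2(x)$. Doublon removal and equilibration in the attractive Hamiltonian $H$ then have equal weight in Eq. (8). The first is quadratic in the polarization $(\rho_+-\rho_-)/(\rho_++\rho_-)$ of the eigenstates, while the second is linear, so equilibration wins. By Eq. (10), the excess is at most $\mathcal J_1^2(x)/16$.

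## V. Conclusions

We have obtained the high-frequency NESS of the driven Falicov-Kimball model for both driving protocols and for their combination. For shaking, $W=2\Gamma UD$ at leading order, and in infinite dimensions the resonance saturates at weak damping. For a driven interaction in infinite dimensions, every node of $\mathcal J_0(\delta U/2\Omega)$ carries two inversions. One is of order $1/\Omega$ at fixed $U$, and the other stays finite just below $U=2\Omega$.

The estimates are asymptotic in $\Omega$ at fixed $\Gamma$, and the weak-damping limits are taken afterwards. They do not cover the low-frequency data of Ref. [4]. The derivations also use the conservation of the localized atoms, so the corresponding questions for the Hubbard model remain open.

## Appendix

### A. High-frequency expansion

Unless a norm is specified, operator estimates hold in every $\|\cdot\|_p$ with $p<\infty$, uniformly in $t$ and $d$. They follow from Hölder's inequality and the moment bounds of Sec. II.

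*Stability.* Suppose $\|h(t)-\tilde h(t)\|_2\le\eta$ for all $t$. By Duhamel's formula, the two propagators over a time $s$ differ by at most $\eta s$ in this norm. The Cauchy-Schwarz inequality and Plancherel's theorem in Eq. (3) give

$$
|\tau[S(M-\tilde M)]|\le2\Big[2\Gamma\int_0^\infty e^{-2\Gamma s}\eta^2s^2ds\Big]^{1/2}=\frac{\sqrt2\,\eta}\Gamma . \tag{19}
$$

*Comparison Hamiltonian.* Let $A(\theta)$ be the zero-mean primitive of $V^\dagger KV+uS-H$. Put $P=Ve^{-iA/\Omega}$ and $\tilde h=PHP^\dagger+i\dot PP^\dagger$. The propagator of $\tilde h$ is exactly $P(t)e^{-iH(t-t')}P^\dagger(t')$. Taylor's formula gives

$$
V^\dagger(\tilde h-h)V=-\frac i\Omega\Big([A,H]+\tfrac12[A,A']\Big)+O(\Omega^{-2}). \tag{20}
$$

Hence $\eta=O(\Omega^{-1})$.

Expand $P=\sum_\nu P_\nu e^{-i\nu\theta}$, with $\nu\in\mathbb Z+m/2$. Since $P$ is smooth in $\theta$, the $P_\nu$ and their Taylor remainders decay faster than any power of $\nu$. Equation (3) takes the sideband form (compare Ref. [11])

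$$
P^\dagger\tilde MP=\frac\Gamma\pi\sum_{\nu,\nu'}e^{i(\nu-\nu')\theta}\int d\omega\,F(\omega)\,R(\omega-\nu\Omega)P_\nu^\dagger P_{\nu'}R^\dagger(\omega-\nu'\Omega). \tag{21}
$$

The resolvent identity gives $R=O((1+|\omega|)^{-1})$, and $R=\omega^{-1}+O(\omega^{-2})$ at large $|\omega|$. The terms with $\nu\ne\nu'$ therefore sum to $O(\Omega^{-1}\ln\Omega)$, and they have zero mean.

Also, $P^\dagger SP=S+i[A,S]/\Omega+O(\Omega^{-2})$ with $\langle A\rangle=0$. If $M_0$ denotes the sum of the terms with $\nu=\nu'$, it follows that

$$
\langle\tau(S\tilde M)\rangle=\tau(SM_0)+O(\Omega^{-2}\ln\Omega). \tag{22}
$$

In $M_0$, shift $\omega$ by $\nu\Omega$. For $\nu\neq0$, the difference $F(\omega+\nu\Omega)-\mathrm{sgn}\,\nu$ is a step of height $-2\,\mathrm{sgn}\,\nu$, located at $-\nu\Omega$ and smoothed over a width $T$. Beyond the step the large-$\omega$ form of $R$ applies. Hence

$$
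M_0=\sum_{\nu\ne0}\Big(\mathrm{sgn}(\nu)\,\mathcal E-\frac{2\Gamma}{\pi\nu\Omega}\Big)P_\nu^\dagger P_\nu+\frac\Gamma\pi\int F\,RP_0^\dagger P_0R^\dagger d\omega+O(\Omega^{-2}), \tag{23}
$$

with $P_0=0$ for odd $m$.

At leading order $P_\nu=V_\nu+O(\Omega^{-1})$, where

$$
V_\nu=\Pi_+\mathcal J_{\nu-m/2}(x)+\Pi_-\mathcal J_{-\nu-m/2}(x). \tag{24}
$$

This gives $M_0=a_m\mathcal ES+c_m\varphi(H)+O(\Omega^{-1})$ and proves Eq. (8).

*Next order for $m=y=0$.* In this case
$$A'=[\cos(2x\sin\theta)-\lambda]\epsilon_o+\sin(2x\sin\theta)\,iS\epsilon_o.$$
The first coefficient has only even harmonics and the second only odd ones, so $\langle[A,A']\rangle=0$. The operator $i([A,H]+\frac12[A,A'])$ therefore has a periodic primitive $A_2$. Replacing $A$ by $A+A_2/\Omega$ in $P$ improves Eq. (20) to $\eta=O(\Omega^{-2})$. Equations (22) and (23) remain valid.

Using $A=\sum_{n\ne0}\mathcal J_n(2x)S^n\epsilon_oe^{in\theta}/(in)$, we find $P_l=S^l[\mathcal J_l(x)-q_l\epsilon_o/\Omega]+O(\Omega^{-2})$. Thus

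$$
P_l^\dagger P_l=\mathcal J_l^2(x)-\frac{2\mathcal J_l(x)q_l}\Omega\,\epsilon_o+O(\Omega^{-2}),\qquad
q_l=\sum_{n\ne0}\frac{\mathcal J_{l+n}(x)\mathcal J_n(2x)}n . \tag{25}
$$

Here $q_0=0$, and the terms $\mathcal J_l^2$ cancel between $l$ and $-l$ in Eq. (23). We obtain
$$M_0=\mathcal J_0^2(x)\varphi(H)-\frac{4C}{\Omega}\,\mathcal E\epsilon_o+O(\Omega^{-2}),\qquad C=\tfrac12\sum_l\mathrm{sgn}(l)\mathcal J_l(x)q_l ,$$
which is Eq. (15).

To evaluate $C$, put $w_l=\mathcal J_l\mathcal J_{l+n+1}-\mathcal J_{l+1}\mathcal J_{l+n}$, all at argument $x$. The Bessel recurrence gives $n\mathcal J_l\mathcal J_{l+n}=\frac x2(w_l-w_{l-1})$. The sum telescopes:
$$\sum_l\mathrm{sgn}(l)\mathcal J_l\mathcal J_{l+n}=-\frac x{2n}(w_0+w_{-1})=\frac xn(\mathcal J_1\mathcal J_n+\mathcal J_0\mathcal J_n').$$
This proves Eq. (16).

*Absorbed power.* We return to general $m,x,y$. Differentiating Eq. (3) gives $\dot M=-i[h,M]-2\Gamma(M-\Phi)$, where

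$$
\Phi=i\int_0^\infty k(s)\,[\mathcal U(t,t-s)-\mathrm{h.c.}]\,ds,\qquad k(s)=\frac{Te^{-\Gamma s}}{\sinh\pi Ts}\le\frac{e^{-\Gamma s}}{\pi s}.
$$

Integration by parts in Eq. (4) yields $W=\Gamma\langle\tau[h(\Phi-M)]\rangle$, with $h=\Omega\alpha'S+uS+K$. There are three contributions.

(i) Since $\|\mathcal U-\mathcal U^\dagger\|_2\le\min(2,O(\Omega s))$, we have $\|\Phi\|_2=O(\ln\Omega)$. The part $uS+K$ therefore contributes $O(\ln\Omega)$.

(ii) By Eqs. (19) and (21), $\tau(SM)$ is constant up to $O(\Omega^{-1}\ln\Omega)$. To this accuracy, $\langle\alpha'\tau(SM)\rangle=\frac m2(1-4D)$.

(iii) In $\Phi$, replace $\mathcal U$ by $V(\theta)e^{-iHs}V^\dagger(\theta-\Omega s)$. The error in $\|\cdot\|_2$ is $O(\min\{s,(1+s)/\Omega\})$, and its integral against $k$ is $O(\Omega^{-1}\ln\Omega)$. Using $\alpha'SV=i\partial_\theta V$, we find to this accuracy
$$
\langle\alpha'\tau(S\Phi)\rangle=\sum_\nu\nu\,\tau[V_\nu^\dagger V_\nu\,\varphi(H+\nu\Omega)]=\sum_l\big|l+\tfrac m2\big|\mathcal J_l^2(x).
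$$

Adding the three contributions proves Eq. (9).

### B. Height of the shaking resonance

Here $H=X_1+SX_2S$, and the algebras generated by $(\epsilon,\bar\epsilon)$ and by $(S\epsilon S,S\bar\epsilon S)$ are free. Put $e_j=[g(\omega_j-X_j)]^{-1}-1$ and $\zeta_j=\|e_j\|_2^2$. Then $\tau(e_j)=0$ and $\zeta=\tau(e_1e_2^*)$.

The imaginary parts of Eq. (12) give $1+\zeta_j=\mathrm{Im}(1/g)/\mathrm{Im}\,\omega_j$, and hence

$$
|\zeta|^2\le\zeta_1\zeta_2=\Big(1-\frac\Gamma{\mathrm{Im}\,\omega_1}\Big)\Big(1-\frac\Gamma{\mathrm{Im}\,\omega_2}\Big)<1 . \tag{26}
$$

As in Eq. (2), $R/g$ is the sum of all alternating words in $e_1$ and $Se_2S$. These words are orthogonal, and by Eq. (26) their sum converges in $\|\cdot\|_2$. Likewise $SRS/g$ is the sum of the words in $Se_1S$ and $e_2$.

By freeness, two words overlap only if they have equal length and start in the same algebra. The overlap is then an alternating product of $\zeta$ and $\zeta^*$. Summing these products gives
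$$\tau(SRSR^\dagger)=\frac{|g|^2|1+\zeta|^2}{1-|\zeta|^2},$$
which proves Eq. (13).

Now let $\mathcal J_m(y)\ne0$, $\Gamma\le1$ and $|\omega|\le N$. We claim that this expression is bounded uniformly in $\Gamma$. The Cauchy transform of a nondegenerate Gaussian is bounded, continuous and nonzero on the closed upper half-plane, and its reciprocal is $w+o(1)$ as its argument $w\to\infty$. In particular $g$ is bounded. If one $X_j$ vanishes, then $\zeta=0$ and the claim follows.

Suppose neither vanishes. If one $\omega_j$ diverged, then $g\to0$, both would diverge, and Eq. (12) would force $|\omega|\to\infty$. So both are bounded. Each $\zeta_j$ is a positive continuous function of $\omega_j$ that diverges as $\mathrm{Im}\,\omega_j\to0$. Equation (26) therefore confines both $\omega_j$ to a compact subset of the open upper half-plane.

On the closure of the set of solutions, $|\zeta|=1$ would require $e_1\propto e_2$. This is impossible if $X_1,X_2$ are linearly independent. If $X_2=cX_1$, matching the poles gives $\omega_2=c\,\omega_1$, and Eq. (12) gives $c=1$, which contradicts $\mathcal J_m\neq0$. Hence $|\zeta|$ stays away from $1$, and the claim holds.

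The region $|\omega|\le N$ thus contributes $O(\Gamma)$ to $r$. The rest is at most $\frac\Gamma\pi\int_{|\omega|>N}\tau(RR^\dagger)d\omega=O(1/N)$. Taking $\Gamma\to0$ and then $N\to\infty$ completes Result 2.

### C. Bessel functions at the nodes

Write $\mathcal J_\nu(t)+iY_\nu(t)=\sqrt{2N_\nu/\pi t}\;e^{i\vartheta_\nu}$. We use the following classical facts [14]. The phase satisfies $\vartheta_\nu'=1/N_\nu$ and $\vartheta_\nu-t\to-(2\nu+1)\pi/4$ as $t\to\infty$. The modulus satisfies

$$
1-\frac1{8t^2}<N_0<1<N_1<1+\frac3{8t^2},\qquad N_n<\frac t{\sqrt{t^2-n^2}}\quad(1\le n<t).
$$

Integrating from infinity gives, for $t\ge1$,

$$
-\frac1{7t}<\vartheta_0-t+\frac\pi4<0<\vartheta_1-t+\frac{3\pi}4<\frac3{8t}.
$$

Let $\mathcal J_0(x)=0$, so that $x>2.4$. Modulo $2\pi$ we then have $2x\in\frac{3\pi}2+(0,0.12)$. It follows that $\vartheta_0(2x)\in\frac{5\pi}4+(-0.03,0.12)$ and $\vartheta_1(2x)\in\frac{3\pi}4+(0,0.2)$. Therefore

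$$
-1<\sqrt{\pi x}\,\mathcal J_0(2x)<-0.6,\qquad -1.01<\sqrt{\pi x}\,\mathcal J_1(2x)<-0.7 . \tag{27}
$$

In particular $\mathcal J_0(2x)<0$, and $\mathcal J_2(2x)=\mathcal J_1(2x)/x-\mathcal J_0(2x)>0$.

At the node, the Wronskian gives $\frac\pi2Y_0=1/(x\mathcal J_1)$, so $x\mathcal J_1^2=2/(\pi N_0)>2/\pi$. Expand Newberger's sum rule [15],
$$\sum_n\frac{\mathcal J_n^2}{n+\mu}=\frac{\pi\mathcal J_\mu\mathcal J_{-\mu}}{\sin\pi\mu},$$
to first order in $\mu$, using $\partial_\mu\mathcal J_\mu|_{\mu=0}=\frac\pi2Y_0$. This gives $\sum_{n\ge1}\mathcal J_n^2(x)/n^2=1/[2x^2\mathcal J_1^2(x)]$, and hence

$$
\sum_{n\ge2}\frac{\mathcal J_n^2(x)}{n^2}<\Big(\frac{\pi^2}8-1\Big)\mathcal J_1^2(x).
$$

At argument $2x$, use the bound on $N_n$ for $n\le x$, and $\sum_{n\ge1}\mathcal J_n^2\le\frac12$ for $n>x$:

$$
\sum_{n\ge2}\frac{\mathcal J_n^2(2x)}{n^2}\le\frac1{\pi x}\Big[\frac2{\sqrt3}\Big(\frac{\pi^2}6-1\Big)+\frac\pi{2x}\Big]<\frac{1.4}{\pi x}.
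$$

By the Cauchy-Schwarz inequality, the term $n=1$ dominates Eq. (16):

$$
C(x)<\frac{x\mathcal J_1^2(x)}{\sqrt{\pi x}}\,(-0.7+0.58)<0 .
$$

### D. Two-particle functions in infinite dimensions

Consider Eq. (14) with $d=\infty$, $u\neq0$ and $0<\lambda^2<1$, and put $\kappa=1-\lambda^2$. This is an alloy with off-diagonal disorder, of the type treated by Blackman, Esterling and Berk [16].

We use two published theorems. The Gaussian law is freely infinitely divisible [17]. Its $n$th free cumulant, for $n\ge2$, is therefore $\int\xi^{n-2}d\sigma(\xi)$ for a symmetric positive measure $\sigma$, which here has mass $\frac12$. Moreover, $\sigma$ has a density that decreases with $|\xi|$ [18]. It is thus a mixture of uniform measures on intervals $[-a,a]$.

*Self-consistency.* Let $Z,\Lambda$ be numerical matrices, and let $\Pi$ be a diagonal matrix with entries $\Pi_\pm$ that commutes with $Z$. Put $\mathbf R=[\Pi(Z-\Lambda\epsilon)\Pi]^{-1}$ on the range of $\Pi$, and $\mathbf g=\tau(\mathbf R)$.

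In the free moment-cumulant formula [13], sum over the block that contains the first $\epsilon$. Each gap inside that block contributes a factor $\mathbf g$. The projection of $\mathbf R$ onto functions of $S$ is therefore $[\Pi(Z-\Delta)\Pi]^{-1}$, with

$$
\Delta=\int d\sigma\,\frac{\mathbf t-\Lambda}\xi,\qquad \mathbf t=(\Lambda^{-1}-\xi\mathbf g)^{-1}. \tag{28}
$$

If $\sigma$ is cut off to a bounded interval, the series converges for large spectral parameters, and the identity extends analytically. The cutoff variables can be chosen to converge to $\epsilon$ in $\|\cdot\|_2$, which removes the cutoff.

Take $z=\omega+i\Gamma$, $Z=\mathrm{diag}(z-u,z+u)$ and $\Lambda=\begin{pmatrix}1&\lambda\\ \lambda&1\end{pmatrix}$. Define

$$
b_\pm=1/\tau(\Pi_\pm R),\qquad \beta_\pm=\mathrm{Im}\,b_\pm=|b_\pm|^2\rho_\pm>0,
$$
$$
s=b_++b_-,\qquad p=b_+b_-,\qquad \delta=b_--b_+,\qquad q(\xi)=p-s\xi+\kappa\xi^2 .
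$$

Since $q=\det[\mathrm{diag}(b_+,b_-)-\xi\Lambda]$ and $0<\Lambda<2$, both roots of $q$ have imaginary part at least $\frac12\min\beta_\pm$. The entries of $\mathbf t$ are $t_{\pm\pm}=b_\pm(b_\mp-\kappa\xi)/q$ and $t_{\pm\mp}=\lambda p/q$. Equation (28) becomes

$$
\frac{b_\pm}2=z\mp u-\int d\sigma\,\frac{b_\mp+\lambda^2b_\pm-\kappa\xi}{q}. \tag{29}
$$

Two linear combinations of these equations, the first of which shows that $\delta\neq0$, are

$$
\frac{2u}\delta=\frac12-\kappa\int\frac{d\sigma}q,\qquad \frac{us}\delta=z-\int d\sigma\,\frac{s-\kappa\xi}q . \tag{30}
$$

Put $n_0=\int d\sigma/|q|^2$, $\xi_0=n_0^{-1}\int\xi\,d\sigma/|q|^2$ and $v=\lambda^2|p|^2n_0$. The imaginary part of Eq. (29) is the Ward identity

$$
\frac12=\frac{\Gamma+v\rho_\mp}{\beta_\pm}+\int d\sigma\,\frac{|b_\mp-\kappa\xi|^2}{|q|^2}. \tag{31}
$$

*Vertex equation.* For $B=S$ or $B=\epsilon_o$, the operator $RBR^\dagger$ is the upper right block of the inverse of $\begin{pmatrix}z-H&-B\\0&z^*-H\end{pmatrix}$. This is again of the form $\mathbf R$, now with $4\times4$ matrices. The choice $B=S$ enters through $Z$. The choice $B=\epsilon_o$ enters through an upper right block $\Lambda'=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ of the hopping matrix.

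Let $\Xi=\mathrm{diag}(\Xi_+,\Xi_-)$ with $\Xi_\pm=\tau(\Pi_\pm RBR^\dagger)$. The upper right block of $\Delta$ is $\int\mathbf t\,\Xi\,\mathbf t^\dagger d\sigma$. For $B=\epsilon_o$ it has the additional term $\int(\mathbf t\Lambda^{-1}\Lambda'\Lambda^{-1}\mathbf t^\dagger-\Lambda')\,d\sigma/\xi$. Taking diagonal entries and using Eq. (31), we get

$$
\frac{\Gamma+v\rho_\mp}{\rho_\pm}\,\Xi_\pm-v\,\Xi_\mp=
\begin{cases}\pm1,&B=S,\\ 2\lambda n_0|b_\pm|^2(\mathrm{Re}\,b_\mp-\xi_0),&B=\epsilon_o.\end{cases}
$$

Solving for $\Xi_+-\Xi_-$, and writing $\rho=\rho_++\rho_-$, gives

$$
r=\int\frac{d\omega}\pi\,\frac{\Gamma\rho+v(\rho_+-\rho_-)^2}{\Gamma+v\rho},\qquad
\chi=2\lambda\int\frac{d\omega}\pi\,n_0\,\frac{\Gamma\mathcal Q+v(\rho_+-\rho_-)\mathcal P}{\Gamma+v\rho}, \tag{32}
$$

where
$$\mathcal P=\mathrm{Im}[(b_+-\xi_0)(b_--\xi_0)],\qquad \mathcal Q=\mathrm{Im}[(b_+-\xi_0)(b_-^*-\xi_0)].$$

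Equivalently, $\mathcal P=\mathrm{Im}\,p-\xi_0\,\mathrm{Im}\,s$ and $\mathcal Q=\frac12|\delta|^2\,\mathrm{Im}[(s-2\xi_0)/\delta]$. Taking imaginary parts in Eq. (30) therefore gives

$$
\kappa n_0\mathcal P=\frac{2u(\beta_+-\beta_-)}{|\delta|^2},\qquad
\frac{2u\mathcal Q}{|\delta|^2}=\Gamma+n_0\sum_\pm\beta_\mp\big(\kappa|b_\pm-\xi_0|^2+\lambda^2|b_\pm|^2\big). \tag{33}
$$

For $u>0$ we thus have $\mathcal Q>0$, and $\mathcal P$ has the sign of $\beta_+-\beta_-$. The next lemma makes the integrand for $\chi$ positive at every frequency, so $\lambda\chi>0$.

### E. Sign of the spectral polarization

**Lemma.** *For $\omega\ne0$, both $\beta_+-\beta_-$ and $\rho_+-\rho_-$ have the sign of $u\omega$.*

The substitution $S\to-S$ reverses $u$ and exchanges the labels $\pm$. Particle-hole symmetry gives $b_\pm(-z^*)=-b_\mp(z)^*$. It is therefore enough to take $u>0$ and $z$ in the open first quadrant, which is connected.

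As $z\to\infty$ along $\arg z=\pi/4$, we have $b_\pm\sim2z$ and
$$2u/\delta=\tfrac12-\kappa/(8z^2)+o(z^{-2}).$$
Hence $\mathrm{Im}\,\delta<0$ and $\mathrm{Re}\,s>0$ far out on this ray. We show that the relevant signs cannot change anywhere in the quadrant.

Write $|q|^2=E_1-\xi E_2$, with the even polynomials

$$
E_1=|p+\kappa\xi^2|^2+|s|^2\xi^2,\qquad E_2=2\,\mathrm{Re}(sp^*)+2\kappa\xi^2\,\mathrm{Re}\,s .
$$

By the symmetry of $\sigma$,

$$
n_0\xi_0=\int d\sigma\,\frac{\xi^2E_2}{|q(\xi)q(-\xi)|^2}. \tag{34}
$$

*Step 1: $\beta_+>\beta_-$.* Suppose $\delta$ is real at some point, and put $c=\frac12\mathrm{Re}\,s$. If $c=0$, then $b_+=-b_-^*$. Adding the two equations (29) then gives $\mathrm{Re}\,z=0$, which is excluded.

If $c\ne0$, then $\mathrm{Im}(1/q)=2\beta_+(\xi-c)/|q|^2$. Consider

$$
f(a)=\frac1c\int_{-a}^a\frac{\xi-c}{|q|^2}\,d\xi,\qquad f'(a)=\frac{2\,[a^2E_2(a)/c-E_1(a)]}{|q(a)q(-a)|^2}.
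$$

We have $f(0)=0$. We also have $f(\infty)=0$, because both roots of $q$ lie in the upper half-plane.

The bracket in $f'$ is quadratic in $a^2$, with constant term $-|p|^2<0$ and leading coefficient $\kappa(4-\kappa)>0$. It changes sign exactly once, so $f(a)<0$ for all $a>0$. Since $\sigma$ is a mixture of uniform measures, $\mathrm{Im}\int d\sigma/q\ne0$. This contradicts the first of Eqs. (30).

Thus $\mathrm{Im}\,\delta<0$ throughout the quadrant, and $\mathcal P>0$.

*Step 2: $\mathrm{Re}\,s>0$.* Subtracting the two identities (31) gives

$$
\big[|b_+|^2-|b_-|^2+2\kappa\xi_0\,\mathrm{Re}\,\delta\big]+\lambda^2\frac{|b_-|^2\beta_+^2-|b_+|^2\beta_-^2}{\beta_+\beta_-}=-\frac{\Gamma(\beta_+-\beta_-)}{n_0\beta_+\beta_-}<0 . \tag{35}
$$

Suppose $\mathrm{Re}\,s=0$, so that $b_\pm=\mp a+i\beta_\pm$ with $a$ real. Then $E_2=2a(\beta_+^2-\beta_-^2)$, and Eq. (34) gives $\xi_0\,\mathrm{Re}\,\delta=2a\xi_0\ge0$. Also $|b_+|>|b_-|$, and the numerator of the second term in Eq. (35) is $a^2(\beta_+^2-\beta_-^2)\ge0$. The left side is then positive, a contradiction.

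*Step 3: $\rho_+>\rho_-$.* Put $\Theta=\arg b_++\arg b_--\arg\delta$, with $\arg b_\pm\in(0,\pi)$ and $\arg\delta\in(-\pi,0)$. This function is continuous and positive, and it tends to $\pi/2$ along the ray. Since $\rho_+-\rho_-=|\delta/p|\sin\Theta$, it suffices to exclude $\Theta=\pi$.

Suppose $\Theta=\pi$. Then $\delta=-kp$ with $k>0$, and $\rho_+=\rho_-$. Put $\gamma=\mathrm{Re}(s/p)$. By Step 1, $0<\mathrm{Im}\,p=\gamma\rho_+|p|^2$, so $\gamma>0$. By Step 2, $E_2>0$, so $\xi_0>0$. Finally, $\mathcal P>0$ gives

$$
\xi_0<\frac{\mathrm{Im}\,p}{\mathrm{Im}\,s}=\frac{\gamma|p|^2}{|b_+|^2+|b_-|^2}\le\frac{\gamma|p|}2 .
$$

It follows that
$$|b_+|^2-|b_-|^2=-\mathrm{Re}(\delta s^*)=k\gamma|p|^2>2\xi_0|\delta|,$$
so the bracket in Eq. (35) is positive. The second term there equals $\lambda^2(|b_+|^2-|b_-|^2)>0$. This contradiction proves the lemma.

### F. Finite dimensions

Let $m=y=0$ and $U>0$. Since $H$, $S$ and $\epsilon_o$ are real symmetric, only the even part of $\mathcal E$ contributes to $\chi$. Since $(S,\epsilon_o)=0$, we have $\chi=-(Y,\epsilon_o)$, where $Y=f(L^2)S$ and $f(e)=e/(e+4\Gamma^2)$.

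Direct commutation gives
$$LS=2\lambda\epsilon_oS,\qquad L^2S=2\lambda(B-U\epsilon_o),\qquad B=[\epsilon_s+\lambda\epsilon_o,\epsilon_oS].$$
Hölder's inequality gives $\|B\|_2\le2\|\epsilon\|_4^2\le\sqrt3$. With $I=(Y,L^2S)$, we obtain

$$
2U\lambda\chi=I-2\lambda(Y,B).
$$

Let $\mu$ be the spectral measure of $L^2$ in the vector $S$, restricted to $e>0$. Since $LH=0$, its mass satisfies $w\le\|S-H/u\|_2^2=(1+\lambda^2)/U^2$. Its first moment is $\lambda^2$, so its mean is $\bar e=\lambda^2/w$, and $Y\ne0$ for $\lambda\neq0$.

Chebyshev's inequality for two increasing functions and Jensen's inequality give, respectively,

$$
I=\int(e+4\Gamma^2)f^2d\mu\ge(\bar e+4\Gamma^2)\|Y\|_2^2,\qquad
I=\int\frac{e^2\,d\mu}{e+4\Gamma^2}\ge\frac{w\bar e^2}{\bar e+4\Gamma^2}.
$$

Multiplying them yields $I\ge\lambda^2\|Y\|_2/\sqrt w$. Hence

$$
2U\lambda\chi\ge|\lambda|\,\|Y\|_2\Big(\frac{U|\lambda|}{\sqrt{1+\lambda^2}}-2\sqrt3\Big).
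$$

At a node $\lambda^2<1/3$ by Eq. (27), so the right side is positive when $U|\lambda|\ge4$.

### G. Two-photon inversion

At a node with $m=2$, Appendix C gives $\lambda=\mathcal J_2(2x)\in(0,1)$, so Appendices D and E apply. For $u<0$, Eq. (8) and the lemma give

$$
4D_\infty-1=\mathcal J_1^2(x)\Big[\int\frac{d\omega}\pi\,|F|\,|\rho_+-\rho_-|-r\Big]. \tag{36}
$$

We first bound $b_\pm$ and $v$ from below, uniformly in $z$. Suppose $|b_+|\le|b_-|$; the other case is symmetric. For $|\xi|\le|b_+|/2$, we have $|b_--\kappa\xi|\ge|b_-|/2$ and $|q|\le9|p|/4$. Equation (31) then gives

$$
\frac12\ge\frac4{81|b_+|^2}\,\sigma\big([-|b_+|/2,\,|b_+|/2]\big).
$$

Since $\sigma([-a,a])\ge a\,\sigma([-1,1])$ for $a\le1$, there is a constant $b_0>0$ with $|b_\pm|\ge b_0$. Consequently
$$v\ge v_0:=\lambda^2\int(1+|\xi|/b_0)^{-4}d\sigma>0.$$

The $\rho_\pm$ are thus uniformly bounded Poisson integrals of finite measures. They converge to $\rho_\pm^0$ almost everywhere and in $L^1$. By Eq. (32), as $\Gamma\to0$,

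$$
0\le r-\int\frac{d\omega}\pi\frac{(\rho_+-\rho_-)^2}\rho\le\int\frac{d\omega}\pi\min(\rho,\Gamma/v_0)\longrightarrow0 .
$$

Substituting this into Eq. (36) gives the equality in Eq. (18).

It remains to show that the integral is strictly positive. Equation (31) implies $\rho_\pm\ge2v_0\rho_\mp/|b_\pm|^2$. The functions $1/b_\pm$ are bounded, analytic and not identically zero, so their boundary values are nonzero almost everywhere. Hence $\rho_+^0$ and $\rho_-^0$ are positive on the same set, up to measure zero. They are not equal almost everywhere, because
$$\int\frac{d\omega}\pi\,\omega\,(\rho_+^0-\rho_-^0)=\tau(SH)=u\ne0.$$
This completes Result 5.

## References

[1] F. Görg *et al.*, Nature **553**, 481 (2018).

[2] Á. Rapp, X. Deng, and L. Santos, Phys. Rev. Lett. **109**, 203005 (2012); F. Meinert *et al.*, Phys. Rev. Lett. **116**, 205301 (2016).

[3] M. Bukov, M. Kolodrubetz, and A. Polkovnikov, Phys. Rev. Lett. **116**, 125301 (2016).

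[4] T. Qin and W. Hofstetter, Phys. Rev. B **97**, 125115 (2018), arXiv:1709.03021.

[5] N. Tsuji, T. Oka, and H. Aoki, Phys. Rev. B **78**, 235124 (2008); Phys. Rev. Lett. **103**, 047403 (2009).

[6] J. K. Freericks, V. M. Turkowski, and V. Zlatić, Phys. Rev. Lett. **97**, 266408 (2006); H. Aoki *et al.*, Rev. Mod. Phys. **86**, 779 (2014).

[7] H. Atanasova, A. I. Lichtenstein, and G. Cohen, arXiv:1910.02391.

[8] N. Tsuji, T. Oka, P. Werner, and H. Aoki, Phys. Rev. Lett. **106**, 236401 (2011); A. Herrmann, Y. Murakami, M. Eckstein, and P. Werner, EPL **120**, 57001 (2017).

[9] F. Peronaci, O. Parcollet, and M. Schiró, arXiv:1904.00857.

[10] T. Iadecola and C. Chamon, arXiv:1412.5599; O. Matsyshyn *et al.*, arXiv:2301.00811.

[11] Y. Ren, G. Tang, H. Pan, and J.-S. Wang, arXiv:2608.04558.

[12] P. Neu and R. Speicher, J. Stat. Phys. **80**, 1279 (1995), arXiv:cond-mat/9410064.

[13] P. Biane, Math. Z. **227**, 143 (1998); A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability* (Cambridge University Press, 2006).

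[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., §§13.74–13.75; *NIST Digital Library of Mathematical Functions*, §10.18.

[15] B. S. Newberger, J. Math. Phys. **23**, 1278 (1982).

[16] J. A. Blackman, D. M. Esterling, and N. F. Berk, Phys. Rev. B **4**, 2412 (1971). For vertex corrections in the coherent potential approximation, see B. Velický, Phys. Rev. **184**, 614 (1969).

[17] S. T. Belinschi, M. Bożejko, F. Lehner, and R. Speicher, Adv. Math. **226**, 3677 (2011).

[18] T. Hasebe and Y. Ueda, Electron. J. Probab. **28**, 1–19 (2023), arXiv:2303.13926.
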